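\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}[2]{\left\langle #1\right\rangle_{#2}}

\begin{document}
\title{Optimal Reconstruction of SU(1,1) States at Finite Gain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many copies of an SU(1,1) state are needed to reconstruct it with a non-degenerate parametric amplifier and photon counters. Let the state occupy $d$ Fock levels, and let $g=\eta\sinh^2r\geq1$, where $r$ is the squeezing parameter and $\eta$ is the detector efficiency. For a fixed photon number difference, one gain, $2d-1$ pump phases and a weighted least squares fit give trace norm error $\epsilon$ from $d^3\epsilon^{-2}e^{O(d/g)}$ copies. Once $g$ is of order $d$, this matches the limit for arbitrary single-copy measurements, however small $\eta$ may be. The exponential in $d/g$ cannot be avoided, even by adaptive strategies. If only the vacuum probability is recorded, as in the original scheme, the cost is $(17+12\sqrt2)^d\epsilon^{-2}$ up to powers of $d$, even with unlimited gain.
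\end{abstract}
\maketitle

\section{Introduction}

The reconstruction of optical states became a practical subject with the homodyne method of Vogel and Risken \cite{vr} and its realization by Smithey et al.\ \cite{smithey}. It was soon found that one can instead displace the field and count photons \cite{count}, and that displacements on a single circle suffice \cite{ring}. Agarwal \cite{spin} carried the idea over to SU(2) by means of a multipole expansion. Agarwal and Banerji \cite{ab} treated two-mode states with a fixed photon number difference $q$, for which the group is SU(1,1) and the displacement is performed by a parametric amplifier. They recovered the density matrix from the probability of finding the output in $|q,0\rangle$. The resulting fit is ill-conditioned. It was stabilized by discarding singular values and tested on simulated data, without an error bound.

Later work on SU(1,1) has supplied exact inversion formulas, which involve integration over an unbounded range of squeezing \cite{su11}, and a Wigner function that can be sampled by parity measurements behind an amplifier \cite{wigner}. For a single mode, Leonhardt and Paul \cite{lp} showed that preamplification counteracts detector loss. Kalash and Chekhova \cite{kc} demonstrated tomography by amplification and direct detection, and Badbaria et al.\ \cite{badbaria} have recently given confidence intervals for matrix elements in the high-gain limit of that method. Shen et al.\ \cite{shen} studied the conditioning of displaced photon counting, mainly numerically. Polynomial bounds on the number of copies are available for homodyne detection and displaced counting \cite{shadows}. There is also a universal benchmark: if arbitrary measurements on single copies are allowed, a state of dimension $d$ can be learned to trace norm error $\epsilon$ from $O(d^3/\epsilon^2)$ copies \cite{krt}, and no adaptive strategy does better \cite{chen}. To our knowledge, it has not been established whether an amplifier of finite gain followed by a lossy counter can reach this benchmark, or how much gain it would need.

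In this paper we answer both questions. Put $\nu=q+1$, and let the unknown state be supported on $|m+q,m\rangle$, $0\leq m<d$. A reconstruction is called successful if, for every such state, $\|\hat\rho-\rho\|_1\leq\epsilon$ with probability at least $2/3$. Suppose that the amplifier can be run at any pump phase and any gain with $\sinh^2r\leq\bar n$, that both outputs can be counted with efficiency $\eta$, and that each setting may depend on earlier results. Let ${\cal N}$ be the least number of copies that permits success. We prove that, for $g=\eta\bar n\geq1$, $d\geq d_0$ and $\epsilon\leq\epsilon_0$,
\be\label{main}
\boxed{\ \frac{c}{\epsilon^2}\max\left\{d^3,\ d^{-4\nu}e^{cd/g}\right\}\ \leq\ {\cal N}\ \leq\ \frac{C}{\epsilon^2}\,d^3e^{C\nu d/g}\ }
\ee
Here and below $c,C,d_0,\epsilon_0$ are positive absolute constants, and $c,C$ may change from line to line. The upper bound needs only one gain and one counter. For $g\geq\nu d$ it gives the optimal order $d^3/\epsilon^2$. For fixed $q$ and $\epsilon$, the cost is polynomial in $d$ \emph{if and only if} $d/g=O(\ln d)$.

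We also find the cost ${\cal N}_0$ of the scheme of Ref.~\cite{ab}, in which each copy reveals only whether the output is $|q,0\rangle$. With ideal detection, unlimited gain and the best possible data processing,
\be\label{vac}
d^{-C\nu}\ \leq\ \frac{\epsilon^2{\cal N}_0}{(17+12\sqrt2)^d}\ \leq\ d^{C\nu}.
\ee
Thus every additional level multiplies that cost by about 34.

Section II develops the reconstruction from the full count distribution and establishes its stability. Section III completes the proofs of Eqs.~(\ref{main}) and (\ref{vac}) and applies the method to some familiar states. Section IV summarizes the results and their limitations.

\section{Using the Full Count Distribution for State Reconstruction}

We abbreviate $|m+q,m\rangle$ to $|m\rangle$, write $\hat m=b^\dagger b$, and denote by ${\cal P}$ the projector on the levels $m<d$. The generators $K_+=a^\dagger b^\dagger$, $K_-=ab$ and $K_z=\hat m+\nu/2$ obey $K_+|m\rangle=\sqrt{(m+1)(m+\nu)}\,|m+1\rangle$. The amplifier is described by
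\be
{\cal S}=\exp[r(K_+-K_-)].
\ee
Throughout this section the gain is fixed at $\sinh^2r=\bar n\geq1$. We set
\be
t=2r,\qquad G=e^{t}/4,\qquad\hbox{so that}\quad \bar n\leq G\leq 3\bar n/2 .
\ee
Changing the pump phase is equivalent to a phase shift $\phi$ of the input. If mode $b$ is counted, the result $n$ corresponds to the operator
\be
\Pi_n(\phi)=e^{i\phi\hat m}{\cal S}^\dagger\binom{\hat m}{n}\eta^n(1-\eta)^{\hat m-n}{\cal S}e^{-i\phi\hat m}.
\ee
For a Hermitian $X={\cal P}X{\cal P}$ we put $p_X(n,\phi)=\tr X\Pi_n(\phi)$ and $X_\phi=e^{-i\phi\hat m}Xe^{i\phi\hat m}$. Averages over an angle are written $\av{\cdot}{\phi}$. The symbols $(x)_n$ and $x^{(n)}$ denote rising and falling factorials. A special role is played by the weights
\be
w_n=\frac{(1/2)_n}{n!}=4^{-n}\binom{2n}{n}\geq\frac1{2\sqrt{n+1}}.
\ee

The method rests on two inequalities:
\begin{align}
\|X\|_2^2&\leq C\sqrt{dg}\;e^{C\nu d/g}\av{\sum_{n\geq0}\frac{p_X(n,\phi)^2}{w_n}}{\phi},\label{stable}\\
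\tr{\cal P}\Pi_n(\phi)&\leq4\sqrt{d/g}\;w_n.\label{size}
\end{align}
The first says that no matrix is hidden from the data. The second will limit the effect of any single count. To obtain Eq.~(\ref{stable}) we express $\|X\|_2$ through the distribution that would be measured at infinite gain, and then pass from that distribution to the actual counts.

\subsubsection{The Radial Distribution}

Consider the positive operators
\be
x_\phi=2K_z+e^{i\phi}K_++e^{-i\phi}K_-=e^{i\phi\hat m}(b^\dagger+a)(b+a^\dagger)e^{-i\phi\hat m}.
\ee
The action of $x_0$ on $|m\rangle$ is the Laguerre recurrence. In the representation where $x_0=u^2$, $u>0$, the basis vectors are therefore
\be
h_m(u)=(-1)^m\sqrt{\frac{2\,m!}{(m+q)!}}\;u^{q+1/2}e^{-u^2/2}L_m^q(u^2).
\ee
They satisfy the radial oscillator equation
\be\label{osc}
-h_m''+\left[u^2+\frac{q^2-1/4}{u^2}\right]h_m=(4m+2\nu)h_m.
\ee
Define the radial distribution of $X$ and its cosine transform by
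\begin{align}
P(u,\phi)&=\sum_{m,m'}X_{mm'}e^{i(m'-m)\phi}h_m(u)h_{m'}(u),\\
\chi(\xi,\phi)&=\int_0^\infty P(u,\phi)\cos\xi u\,du=\sum_{\ell\geq0}\frac{(-1)^\ell\xi^{2\ell}}{(2\ell)!}\tr Xx_\phi^\ell .\label{chi}
\end{align}
The series is entire in $\xi$. We first show that, for every $q$,
\be\label{planch}
\|X\|_2^2=\av{\int_0^\infty\xi\,\chi(\xi,\phi)^2d\xi}{\phi}.
\ee
This is a form of the orthogonality of pattern functions, and the argument below is that of Refs.~\cite{pattern,lr}, adapted to Eq.~(\ref{osc}).

Extend each product $h_mh_n$ to an even function of $u$, and let
\be
{\cal H}f(u)={\rm p.v.}\int_{-\infty}^\infty\frac{f(v)\,dv}{u-v}=2u\;{\rm p.v.}\int_0^\infty\frac{f(v)\,dv}{u^2-v^2}.
\ee
For $m\leq n$, the quotient $[L_m^q(u^2)-L_m^q(v^2)]/(u^2-v^2)$ has degree less than $n$ in $v^2$. Orthogonality then gives
\be
{\cal H}(h_mh_n)=h_m\tilde h_n,\qquad \tilde h_n={\cal H}(h_0h_n)/h_0 .
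\ee
Up to a constant, $\tilde h_n$ is $u^{q+1/2}e^{-u^2/2}$ times the Laguerre function of the second kind, which solves Laguerre's equation \cite{nu}. Hence $\tilde h_n$ solves Eq.~(\ref{osc}) with the same energy as $h_n$.

Write $W(f,h)=fh'-f'h$. For large $u$ we have $h_n\tilde h_n={\cal H}(h_n^2)\sim2/u$. On the other hand, integrating $(\tilde h_n/h_n)'=W(h_n,\tilde h_n)/h_n^2$ gives $h_n\tilde h_n\sim W(h_n,\tilde h_n)/2u$. Thus $W(h_n,\tilde h_n)=4$.

Now let $n-m=n'-m'\geq0$, $W_1=W(h_{m'},h_m)$ and $W_2=W(h_{n'},\tilde h_n)$. Integration by parts yields
\be
I\equiv\int_0^\infty h_{m'}h_{n'}(h_m\tilde h_n)'\,du=\frac12\int_0^\infty\left(h_{m'}h_mW_2+h_{n'}\tilde h_nW_1\right)du .
\ee
By Eq.~(\ref{osc}), $(W_1W_2)'$ is $4(m'-m)$ times the last integrand. All boundary terms vanish, since they are $O(u^{2q+2}|\ln u|)$ at the origin and have Gaussian decay at infinity. So $I=0$ if $m\neq m'$. If $m=m'$, then $W_1=0$, $W_2=4$ and $I=2$.

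The operator $\partial_u{\cal H}$ multiplies Fourier transforms by $\pi|\xi|$. By Parseval's relation, $I=2\int_0^\infty\xi\chi_{m'n'}\chi_{mn}d\xi$, where $\chi_{mn}$ is the cosine transform of $h_mh_n$. The functions $\chi_{m,m+k}$ with fixed $k$ are therefore orthonormal for the weight $\xi$. The phase average separates different $k$, and Eq.~(\ref{planch}) follows.

Only frequencies up to order $\sqrt d$ matter in this identity. Indeed, $P$ is $u^{2q+1}e^{-u^2}$ times a polynomial in $u^2$ of degree at most $2d-2$. It is thus a combination of the eigenfunctions $u^{2q+1}e^{-u^2}L_i^{2q+1/2}(2u^2)$, $i\leq2d-2$, of
\be
-\partial_u^2+4u^2+2q(2q+1)/u^2 .
\ee
The eigenvalues are $8i+8q+6$, and the potential is at least $8q$. Hence $\int(\partial_uP)^2du\leq16d\int P^2du$, or equivalently $\int\xi^2\chi^2d\xi\leq16d\int\chi^2d\xi$. It follows that $\int\xi\chi^2d\xi\leq4\sqrt d\int\chi^2d\xi$, and that at least half of $\int\chi^2d\xi$ comes from $\xi^2\leq32d$. With the notation
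\be
\|F\|_K^2=\int_0^K|F(\xi)|^2d\xi,\qquad K^2=32d,
\ee
we obtain
\be\label{step1}
\|X\|_2^2\leq8\sqrt d\,\av{\|\chi\|_K^2}{\phi}.
\ee

We shall twice need to multiply the Taylor coefficients of an entire function by given numbers. If $M(\ell)$ is analytic and bounded by $M_0$ in the half plane $\re\ell>-1/4$, then
\be\label{pick}
\Big\|\sum_\ell M(\ell)a_\ell\xi^{2\ell}\Big\|_K\leq M_0\Big\|\sum_\ell a_\ell\xi^{2\ell}\Big\|_K .
\ee
To see this, rescale to $K=1$, so that the Gram matrix of the monomials is $1/(2\ell+2\ell'+1)$. Pick's theorem for this half plane \cite{pick} states that the matrix $[M_0^2-M(\ell)M(\ell')^*]/(2\ell+2\ell'+1)$ is positive semidefinite. This is Eq.~(\ref{pick}) for finite sums, and the general case follows by taking limits.

\subsubsection{Multipole Moments at Finite Gain}

In analogy with the spin multipoles of Ref.~\cite{spin}, introduce the operators $\Theta_\ell=\av{x_\psi^\ell}{\psi}$. They are diagonal in the Fock basis and polynomial in $\hat m$. The amplifier acts on the generators as a Lorentz boost:
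\be\label{boost}
{\cal S}^\dagger x_\psi{\cal S}=(\cosh t+\sinh t\cos\psi)\,x_\theta,\qquad
\frac{d\psi}{d\theta}=\cosh t+\sinh t\cos\psi=\frac1{\cosh t-\sinh t\cos\theta}.
\ee
Raising this to the power $\ell$ and averaging, we find
\be
\tr X_\phi{\cal S}^\dagger\Theta_\ell{\cal S}=\av{\frac{\tr Xx_{\phi+\theta}^\ell}{(\cosh t-\sinh t\cos\theta)^{\ell+1}}}{\theta}.
\ee
The right side is a convolution in the phase. It multiplies the Fourier components of order $\pm k$ by
\be
f_k(\ell,t)=\av{\frac{\cos k\theta}{(\cosh t-\sinh t\cos\theta)^{\ell+1}}}{\theta},\qquad 0\leq k<d .
\ee
Collect the multipole moments into the entire function
\be\label{B}
B(\xi,\phi)=\sum_\ell\frac{(-1)^\ell\xi^{2\ell}}{(2\ell)!\binom{2\ell}{\ell}G^\ell}\tr X_\phi{\cal S}^\dagger\Theta_\ell{\cal S}.
\ee
Comparison with Eq.~(\ref{chi}) shows that the components $\pm k$ of $\chi$ are obtained from those of $B$ by multiplying the coefficient of $\xi^{2\ell}$ by
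\be
M_k(\ell)=\frac{\gamma(\ell)e^{\ell t}}{f_k(\ell,t)},\qquad\gamma(\ell)=\frac{\Gamma(\ell+1/2)}{\sqrt\pi\,\Gamma(\ell+1)} .
\ee
To apply Eq.~(\ref{pick}), we prove that $f_k$ has no zeros for $\re\ell\geq-1/4$, and that in this half plane
\be\label{Mbound}
|M_k(\ell)|\leq C\exp(Cke^{-t}).
\ee

Let $\mu=\ell+1/2$, so that $\re\mu\geq1/4$, and regard $t>0$ as a variable for the moment. The function $f_k$ is an angular component of a power of the hyperbolic Poisson kernel, which is an eigenfunction of the Laplacian with eigenvalue $\ell(\ell+1)$ \cite{helgason}. Consequently $Y=\sqrt{\sinh t}\,f_k$ satisfies
\be\label{leg}
Y''=\left[\mu^2+U-\frac1{4\sinh^2t}\right]Y,\qquad U=\frac{k^2}{\sinh^2t}.
\ee
Near the origin $f_k$ is smooth and $O(t^k)$. For large $t$, the substitution $\theta=2e^{-t}v$ and dominated convergence give $Y\sim\gamma(\ell)e^{\mu t}/\sqrt2$. In particular, $Y$ does not vanish identically.

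We first bound $Y'$ by $Y$, using an energy estimate of the kind familiar for wave equations at complex frequency \cite{bhd}. Let $Y_0$ be the function $Y$ for $k=\mu=0$. It is positive by its definition, concave by Eq.~(\ref{leg}), and zero at the origin. So $\beta=Y_0'/Y_0$ lies between $0$ and $1/t$. For $Z=Y'-\beta Y$, Eq.~(\ref{leg}) becomes $Z'=(\mu^2+U)Y-\beta Z$. Put
\be
E=|Z|^2+(|\mu|^2+U)|Y|^2,\qquad J=|Z|^2+(|\mu|^2-U)|Y|^2,\qquad D=2\re(\mu^*ZY^*).
\ee
Differentiation gives
\begin{align}
D'&=2(\re\mu)E,\\
J'&=2(\re\mu)D-2\beta|Z|^2+2\beta(|\mu|^2-U)|Y|^2+2U\coth t\,|Y|^2 .
\end{align}
Since $|D|\leq E$, $J\leq E$ and $0\leq\beta\tanh t\leq1$, we have
\be
(J\tanh t)'\leq(3+2\re\mu)E\leq7D'.
\ee
Both $D$ and $J\tanh t$ vanish as $t\to0$, because $Z=Y_0(Y/Y_0)'=O(\sqrt t)$. Hence $J\tanh t\leq7D$.

At the working point, $\bar n\geq1$ implies $t>1$ and $\tanh t\geq2\sqrt2/3$. We get $|Z|^2\leq U|Y|^2+15|\mu||Z||Y|$, so that $|Z|\leq(15|\mu|+\sqrt U)|Y|$. As $\beta\leq1\leq4|\mu|$,
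\be\label{dtn}
|Y'|\leq\left(19|\mu|+k/\sinh t\right)|Y|.
\ee
A zero of $Y$ at this point would force $Y'=0$ and hence $Y\equiv0$. Therefore $M_k$ is analytic.

Next, direct substitution shows that Eq.~(\ref{leg}) has the decaying solution
\be
Y_+=e^{-\mu t}\,{}_2F_1\!\left(\tfrac12+k,\tfrac12-k;1+\mu;-v\right),\qquad v=\frac1{e^{2t}-1}\leq\frac1{32}.
\ee
The $n$th term of the series has modulus at most $\binom{n+k}{n}^2v^n$. The series and its derivative with respect to $\ln v$ are thus bounded by
\be
\Big[\sum_n\binom{n+k}{n}(2v)^{n/2}\Big]^2=(1-\sqrt{2v})^{-2k-2}\leq C\exp(Cke^{-t}).
\ee
So $|Y_+|$ and $|Y_+'/\mu|$ are at most $C|e^{-\mu t}|\exp(Cke^{-t})$. The constant Wronskian can be read off from $Y/Y_+\sim\gamma(\ell)e^{2\mu t}/\sqrt2$. It is
\be
Y'Y_+-YY_+'=\sqrt2\,\mu\gamma(\ell).
\ee
Together with Eq.~(\ref{dtn}), this gives $|\gamma(\ell)e^{\mu t}/Y|\leq C\exp(Cke^{-t})$, which implies Eq.~(\ref{Mbound}).

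We now apply Eq.~(\ref{pick}) to each Fourier component and add the squares. The result is
\be\label{step2}
\av{\|\chi\|_K^2}{\phi}\leq Ce^{Cd/G}\av{\|B\|_K^2}{\phi}.
\ee

\subsubsection{Factorial Moments and Detector Loss}

The multipoles can be expanded in factorial moments:
\be\label{theta}
\Theta_\ell=\sum_{i=0}^\ell\binom\ell i\binom{\ell+i}{i}(\nu+i)_{\ell-i}\,\hat m^{(i)} .
\ee
To verify this, take expectation values in the state ${\cal S}|0\rangle$ with arbitrary $v=\sinh^2r$. Its photon distribution is negative binomial, with $\langle\hat m^{(i)}\rangle=(\nu)_iv^i$. By Eq.~(\ref{boost}), $\langle0|x_\theta^\ell|0\rangle=(\nu)_\ell$ and Laplace's integral, $\langle\Theta_\ell\rangle$ is $(\nu)_\ell$ times the Legendre polynomial at $1+2v$. That polynomial equals $\sum_i\binom\ell i\binom{\ell+i}iv^i$. The two sides of Eq.~(\ref{theta}) thus have equal expectation values for all $v$, and these determine a polynomial in $\hat m$.

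Define
\be
A(\xi,\phi)=\sum_ia_i\xi^{2i},\qquad a_i=\frac{(-1)^i}{(2i)!\,G^i}\tr X_\phi{\cal S}^\dagger\hat m^{(i)}{\cal S}.
\ee
Inserting Eq.~(\ref{theta}) in Eq.~(\ref{B}) and writing $\ell=i+j$, we obtain
\be
B=\sum_{j\geq0}\left(-\frac{\xi^2}G\right)^j\sum_iN_j(i)a_i\xi^{2i},\qquad
N_j(i)=\frac1{4^jj!}\,\frac{(i+1)_j}{(2i+j+1)_j}\,\frac{(i+\nu)_j}{(i+1/2)_j}.
\ee
For complex $i$ with $\re i\geq-1/4$, each of the $j$ factors in the first ratio of rising factorials has modulus at most 1. Each factor in the second has modulus at most $4\nu$. Hence $|N_j|\leq\nu^j/j!$. This justifies the rearrangement, and Eq.~(\ref{pick}) gives
\be\label{step3}
\|B\|_K\leq e^{\nu K^2/G}\|A\|_K .
\ee

Detector loss multiplies the $i$th factorial moment by $\eta^i$. Moreover, $L_n^{-1/2}(v)/w_n=\sum_i(-4v)^in^{(i)}/(2i)!$. The function $A$ is therefore directly accessible from the counts:
\be
A(\xi,\phi)=\sum_n\frac{p_X(n,\phi)}{w_n}L_n^{-1/2}\!\left(\frac{\xi^2}{4\eta G}\right).
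\ee
The double series converges absolutely, since $p_X$ decreases exponentially in $n$. The polynomials $L_n^{-1/2}$ are orthogonal for the weight $v^{-1/2}e^{-v}$, with squared norm $\sqrt\pi\,w_n$. Consequently
\be\label{step4}
e^{-K^2/4\eta G}\|A\|_K^2\leq\int_0^\infty A^2e^{-\xi^2/4\eta G}d\xi=\sqrt{\pi\eta G}\sum_n\frac{p_X(n,\phi)^2}{w_n}.
\ee
Since $K^2=32d$ and $g\leq\eta G\leq3g/2$, Eqs.~(\ref{step1}), (\ref{step2}), (\ref{step3}) and (\ref{step4}) combine to give Eq.~(\ref{stable}).

We turn to Eq.~(\ref{size}), taking first $\eta=1$. The quantity $\sum_{m<d}|\langle j|{\cal S}|m\rangle|^2$ is the largest value of $|\psi_j|^2$ among unit vectors $\psi$ in the range of ${\cal S}{\cal P}$. Such a vector has $\|{\cal S}b{\cal S}^\dagger\psi\|^2\leq d-1$, where ${\cal S}b{\cal S}^\dagger=\sqrt{\bar n+1}\,b-\sqrt{\bar n}\,a^\dagger$. Expanding the square gives
\be
\sum_j\kappa_j|\psi_{j+1}-\psi_j|^2+\sum_jV_j|\psi_j|^2\leq d-1,
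\ee
with $\kappa_j=\sqrt{\bar n(\bar n+1)(j+1)(j+\nu)}$ and $V_j=(\bar n+1)j+\bar n(j+\nu)-\kappa_j-\kappa_{j-1}$. Concavity of $\sqrt{x(x+q)}$ and the arithmetic-geometric mean inequality yield
\be
\kappa_j+\kappa_{j-1}\leq(\bar n+1)(j+\tfrac12)+\bar n(j+q+\tfrac12).
\ee
Thus $V_j\geq-1/2$, and the first sum is at most $d$. Since $\kappa_i\geq\bar n(j+1)$ for $i\geq j$, the Cauchy--Schwarz inequality gives
\be
|\psi_j|^2\leq\sum_{i\geq j}|\psi_{i+1}-\psi_i|\,(|\psi_{i+1}|+|\psi_i|)\leq2\sqrt{\frac d{\bar n(j+1)}}\leq4\sqrt{\frac d{\bar n}}\;w_j .
\ee
Loss replaces $z$ by $1-\eta+\eta z$ in a generating function. Because $\sum_jw_jz^j=(1-z)^{-1/2}$, it sends the sequence $w_j$ to $\eta^{-1/2}w_n$. This proves Eq.~(\ref{size}) for all $\eta$.

\subsubsection{Weighted Least Squares Method}

The function $p_X(n,\phi)^2$ is a trigonometric polynomial of degree at most $2d-2$. Its average is therefore given exactly by the $N_\phi=2d-1$ phases $\phi_s=2\pi s/N_\phi$. For each of $N$ copies we choose $s$ uniformly at random and record the count $n$. Let $f_{ns}$ be the observed fraction of the pair $(n,s)$. The estimate $\hat\rho$ is the Hermitian $d\times d$ matrix $X$ that minimizes
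\be
\sum_{n,s}\frac1{w_n}\left[f_{ns}-\frac{p_X(n,\phi_s)}{N_\phi}\right]^2 .
\ee
With $\Pi_{ns}={\cal P}\Pi_n(\phi_s){\cal P}$, the normal equations have the solution
\be\label{est}
\hat\rho=\frac1N\sum_{i=1}^N\frac{{\cal G}^{-1}(\Pi_{n_is_i})}{w_{n_i}},\qquad
{\cal G}(X)=\frac1{N_\phi}\sum_{n,s}\frac{\tr(X\Pi_{ns})}{w_n}\,\Pi_{ns}.
\ee
This is the standard dual frame estimator \cite{frames}, and it is unbiased. Equation (\ref{stable}) says that ${\cal G}$ is invertible, with $\|{\cal G}^{-1}\|\leq C\sqrt{dg}\,e^{C\nu d/g}$ for the Hilbert--Schmidt norm. Equation (\ref{size}) gives $\|\Pi_{ns}\|_2\leq\tr\Pi_{ns}\leq4\sqrt{d/g}\,w_n$. Every term averaged in Eq.~(\ref{est}) therefore has Hilbert--Schmidt norm at most
\be\label{Lambda}
\Lambda=C\,d\,e^{C\nu d/g}.
\ee
No singular value has to be discarded, and there is no regularization parameter to tune.

\section{Results and Discussion}

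\subsection{Reconstruction at a single gain}

The terms in Eq.~(\ref{est}) are independent, so the mean of $\|\hat\rho-\rho\|_2^2$ is at most $\Lambda^2/N$. Changing one outcome changes $\|\hat\rho-\rho\|_2$ by at most $2\Lambda/N$. By the bounded differences inequality \cite{mcd}, with probability at least $1-\delta$,
\be\label{error}
\|\hat\rho-\rho\|_1\leq\sqrt d\,\|\hat\rho-\rho\|_2\leq\Lambda\sqrt{\frac dN}\left[1+\sqrt{2\ln(1/\delta)}\right].
\ee
The same bound holds if $\hat\rho$ is replaced by the nearest density matrix in the Hilbert--Schmidt norm, since projection on a convex set is a contraction. Taking $\delta=1/3$ proves the upper bound in Eq.~(\ref{main}).

Chen et al.\ \cite{chen} have proved that, for $d\geq d_0$ and $\epsilon\leq\epsilon_0$, any successful procedure based on adaptively chosen single-copy measurements uses at least $cd^3/\epsilon^2$ copies. Their result covers counting measurements, since large counts of arbitrarily small total probability can be merged into one outcome. This is the first lower bound in Eq.~(\ref{main}). For $g\geq\nu d$, our scheme is thus within an absolute constant factor of the best single-copy procedure of any kind. There is no threshold on the efficiency, because a smaller $\eta$ is offset by a proportionally larger $\bar n$.

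\subsection{Reconstruction with insufficient gain}

The remaining lower bounds use the two-point method \cite{tsy}. Suppose that $\|\rho_+-\rho_-\|_1=4\epsilon$, and that at every permitted setting the outcome distributions satisfy $\sum(p_+-p_-)^2/p_-\leq\Delta$. By the chain rule, the relative entropy between the two complete records is at most $N\Delta$, even if the settings are adaptive. A successful reconstruction identifies the sign with probability at least $2/3$. Pinsker's inequality then requires
\be\label{lecam}
N\geq\frac2{9\Delta}.
\ee
We assume $\epsilon\leq1/4$ and $d\geq2$ from now on.

We need a coherence that is almost invisible at \emph{every} gain up to $\bar n$. That coherences can be hidden from photon counting was noticed for displaced cat states in Ref.~\cite{shen}. Our estimate uses generating functions, as is customary in lossy population recovery \cite{pop}.

Introduce the unnormalized Perelomov states \cite{perel}
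\be
|\zeta)=\sum_m\sqrt{c_m}\,\zeta^m|m\rangle,\qquad c_m=\binom{m+q}q,\qquad(\zeta|\zeta)=(1-|\zeta|^2)^{-\nu}.
\ee
Note that $1\leq c_m\leq d^q$ for $m<d$. Up to a factor, the amplifier maps $|\zeta)$ to the state with label $(\zeta\cosh r+\sinh r)/(\zeta\sinh r+\cosh r)$.

Fix any phase and any $r$ with $\sinh^2r\leq\bar n$, and count both modes. The generating operator of the joint counts is
\be
\sum_{n_a,n_b}\Pi_{n_an_b}z_1^{n_a}z_2^{n_b}=s_1^q\,{\cal E},\qquad
{\cal E}=e^{i\phi\hat m}{\cal S}^\dagger(s_1s_2)^{\hat m}{\cal S}e^{-i\phi\hat m},
\ee
where $s_i=1-\eta+\eta z_i$. For $|z_i|\leq1$ the operator ${\cal E}$ is a contraction. The number $\sigma=1-s_1s_2$ lies in the disk with center and radius $2\eta-\eta^2$. Hence either $\sigma=0$ or $\re(1/\sigma)\geq1/4\eta$.

Take $\zeta=1-\lambda$ with $\lambda=1/64g$, and let $\psi$ be the normalized state $|\zeta)$. Composing the maps of the label gives ${\cal E}\psi=\kappa|\zeta')$, with $|\kappa|\leq1$, $|\zeta'|<1$ and
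\be
1-\zeta'=\frac{\lambda/\sigma+\omega\tilde\omega}{1/\sigma+\tilde\omega\sinh r},\qquad
\omega=\sinh r+e^{i\phi}\cosh r,\qquad\tilde\omega=\omega^*-\lambda e^{-i\phi}\cosh r .
\ee
We claim that $\zeta'$ stays away from the point 1. Put $R=\lambda/|\sigma|+|\omega|^2$. Since $\cosh^2r\leq2g/\eta\leq8g/|\sigma|$, we have
\be
\lambda^2\cosh^2r\leq\frac{\lambda}{8|\sigma|}\leq\frac R8,\qquad\lambda|\omega|\cosh r\leq\frac R{2\sqrt8}<\frac R5 .
\ee
As $\re(1/\sigma)>0$, the numerator has modulus at least $R/\sqrt2-R/5\geq R/2$. The denominator has modulus at most $(R+R/5+R/8)/\lambda\leq3R/2\lambda$. Therefore
\be\label{away}
|1-\zeta'|\geq\lambda/3 .
\ee
This also holds for $\sigma=0$, where $\zeta'=\zeta$.

Next we construct a vector that is nearly orthogonal to all these $|\zeta')$. Let $H=\lceil12/\lambda\rceil$ and $L=\lfloor(d-1)/H\rfloor$, and consider
\be
\Psi(z)=\left[\frac{1-z^H}{H(1-z)}\right]^L=\sum_{m<d}\Psi_mz^m .
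\ee
By Eq.~(\ref{away}), $|\Psi(\zeta')|\leq2^{-L}$. The vector $\sum_m\Psi_mc_m^{-1/2}|m\rangle$ has overlap $\Psi(z)$ with $|z)$. Its squared norm is at least $d^{-q}\sum\Psi_m^2\geq d^{-\nu}$, because $\sum\Psi_m=1$. Call its normalized version $\psi_2$, and put $\psi_1={\cal P}\psi$. The mean of $\zeta^{-\hat m}$ in $\psi$ is $(1+\zeta)^\nu$, so Markov's inequality gives
\be\label{tail}
\|\psi-\psi_1\|^2\leq2^\nu\zeta^d\leq d^\nu e^{-\lambda d}.
\ee
Since $L\geq d/769g-2$, we arrive at
\be\label{alpha}
|\langle\psi_2|{\cal E}|\psi_1\rangle|\leq d^{\nu/2}\left(2^{-L}+e^{-\lambda d/2}\right)\leq\alpha\equiv5d^{\nu/2}e^{-d/1200g}.
\ee
If $\alpha>1/2$, then $d^{-4\nu}e^{d/2400g}$ is bounded by a constant, and the desired inequality follows from the preceding subsection. We therefore assume $\alpha\leq1/2$, which implies $g<d$.

The overlap of $\psi_1$ and $\psi_2$ is real and at most $\alpha$, and $\|\psi_1\|^2\geq1-\alpha^2$. Hence $i(|\psi_1\rangle\langle\psi_2|-|\psi_2\rangle\langle\psi_1|)$ is traceless and has trace norm at least $2\sqrt{1-2\alpha^2}\geq1$. Let $X$ be this operator divided by its trace norm. Parseval's relation on $|z_1|=|z_2|=1$ and Eq.~(\ref{alpha}) give $\sum p_X(n_a,n_b)^2\leq4\alpha^2$.

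Large counts are controlled by $|p_X|\leq p_{|X|}$. Positivity of the $x_\phi$ implies ${\cal S}^\dagger K_z{\cal S}\leq e^{2r}K_z$. The mean total count in the state $|X|$ is thus at most $\eta e^{2r}(2d+q)\leq16\nu gd$. We split the sum according to whether both counts are below $n_0=\lceil\alpha^{-1/2}\rceil$. The Cauchy--Schwarz and Markov inequalities give
\be
\sum|p_X|\leq2\alpha n_0+\frac{16\nu gd}{n_0}\leq20\nu gd\sqrt\alpha\leq45\,d^{4\nu}e^{-d/2400g}.
\ee
Finally, $\rho_\pm=|X|\pm2\epsilon X$ are density matrices with $\rho_\pm\geq|X|/2$. For this pair,
\be
\sum\frac{(p_+-p_-)^2}{p_-}\leq32\epsilon^2\sum\frac{p_X^2}{p_{|X|}}\leq32\epsilon^2\sum|p_X| .
\ee
The states do not depend on the setting. Equation (\ref{lecam}) now gives $N\geq c\,\epsilon^{-2}d^{-4\nu}e^{d/2400g}$, which completes the proof of Eq.~(\ref{main}).

\subsection{Reconstruction from the vacuum probability}

With $z=-\tanh r$, the probability used in Ref.~\cite{ab} is
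\be\label{Q}
{\cal Q}(z,\phi)=(1-z^2)^\nu\sum_{m,m'}\sqrt{c_mc_{m'}}\;z^{m+m'}e^{i(m'-m)\phi}\rho_{mm'}.
\ee
All $z\in(-1,1)$ are available, since a phase shift by $\pi$ reverses the sign of $z$.

For the lower bound in Eq.~(\ref{vac}), write $1/c_m=\int y^m\,d\varpi(y)$. The probability measure $\varpi$ has density $q(1-y)^{q-1}$ on $[0,1]$ if $q\geq1$, and is concentrated at $y=1$ if $q=0$. In terms of the Chebyshev polynomial $T_{d-1}$, define
\be
F(y)=T_{d-1}(2y-1)-\int T_{d-1}(2y'-1)\,d\varpi(y')=\sum_{m<d}F_my^m,\qquad X=\sum_{m<d}\frac{F_m}{c_m}|m\rangle\langle m| .
\ee
Then $\tr X=0$ and $|F|\leq2$ on $[0,1]$, whereas
\be
\|X\|_1\geq d^{-q}|F(-1)|\geq d^{-q}\,[T_{d-1}(3)-1]\geq\tfrac13d^{-q}(3+2\sqrt2)^{d-1}.
\ee
Consider the density matrices
\be
\rho_\pm=\frac{\cal P}{2d}+\frac{|X|\pm4\epsilon X}{2\|X\|_1}\ \geq\ \frac{\cal P}{2d}.
\ee
At any setting, $|{\cal Q}_+-{\cal Q}_-|\leq8\epsilon(1-z^2)^\nu/\|X\|_1$ and ${\cal Q}_-\geq(1-z^2)^\nu/2d$. Since the measured projector has rank one, $1-{\cal Q}_-\geq(d-1)/2d\geq1/4$. Hence $({\cal Q}_+-{\cal Q}_-)^2/{\cal Q}_-(1-{\cal Q}_-)\leq512\,d\epsilon^2/\|X\|_1^2$. Equation (\ref{lecam}) gives
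\be
{\cal N}_0\geq c\,\epsilon^{-2}d^{-2q-1}(17+12\sqrt2)^d .
\ee

For the upper bound, spend $N_1$ copies at each of the $2d-1$ phases $\phi_s$ and each of the $2d$ nodes $z_i=\cos[(2i-1)\pi/4d]$. At these nodes $1-z_i^2\geq(2d)^{-2}$, so ${\cal Q}/(1-z^2)^\nu$ is estimated with root mean square error at most $(2d)^{2\nu}/\sqrt{N_1}$. The discrete Fourier transform in $\phi$ does not increase this bound. By Eq.~(\ref{Q}), its $k$th component is the polynomial $\sum_m\sqrt{c_mc_{m+k}}\,\rho_{m,m+k}z^{2m+k}$, of degree less than $2d$. A discrete cosine transform yields its Chebyshev coefficients with at most twice the error.

The moduli of the monomial coefficients of $T_j$ sum to $|T_j(\sqrt{-1})|\leq(1+\sqrt2)^j$. Each matrix element is therefore obtained with root mean square error at most $2(2d)^{2\nu}(1+\sqrt2)^{2d}/\sqrt{N_1}$. The trace norm is bounded by the sum of the moduli of the $d^2$ elements, and Markov's inequality gives
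\be
{\cal N}_0\leq C\,\epsilon^{-2}(2d)^{4\nu+6}(17+12\sqrt2)^d .
\ee
This proves Eq.~(\ref{vac}). The ill-conditioning observed in Ref.~\cite{ab} is thus a property of the vacuum data themselves, and no choice of fitting procedure can remove it in the worst case.

\subsection{Reconstruction of pair coherent and Perelomov states}

The states of experimental interest have no sharp cutoff. Let $\tau=\tr\rho(1-{\cal P})$, so that $\|\rho-{\cal P}\rho{\cal P}\|_1\leq2\sqrt\tau$. The estimator (\ref{est}) is linear in the observed frequencies, and its terms are bounded by $\Lambda$. Its mean therefore differs from ${\cal P}\rho{\cal P}$ by at most $2\Lambda\sqrt\tau$ in the Hilbert--Schmidt norm. The bound (\ref{error}) remains valid after adding $2(1+\Lambda\sqrt d)\sqrt\tau$ to its right side. For $g=\nu d$, it is enough to choose $d$ so that $\tau\leq c\epsilon^2/d^3$.

For a Perelomov state with label $\zeta$, the argument for Eq.~(\ref{tail}) gives $\tau\leq2^\nu|\zeta|^d$. A pair coherent state \cite{pair} with parameter $\xi_0$ has populations proportional to $|\xi_0|^{2m}/m!(m+q)!$. These fall by a factor of at least four per level for $m\geq2|\xi_0|$, so that $\tau\leq C\,4^{2|\xi_0|-d}$. The same estimate holds for the even superposition of the states with parameters $\pm\xi_0$.

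For each of these three examples from Ref.~\cite{ab}, a cutoff $d=O(\ln(1/\epsilon))$ suffices. The state is then recovered from $O(\epsilon^{-2}\ln^3(1/\epsilon))$ copies at $g=O(\ln(1/\epsilon))$, with constants depending on the parameters of the state. The procedure uses only the bound on the tail and makes no assumption about the form of the state.

\section{Conclusion}

The cost of reconstructing an SU(1,1) state behind a parametric amplifier is governed by the ratio of the cutoff $d$ to $g=\eta\sinh^2r$. If the full count distribution is kept and $g$ is of order $d$, a weighted least squares fit at one gain attains the optimal single-copy cost $d^3/\epsilon^2$. At lower gain the cost grows exponentially in $d/g$ for every strategy, and vacuum data alone cost about $34^d$ copies.

We have assumed that $q$ is known, that all loss occurs after the amplifier, and that the counter resolves photon numbers, which can be of order $gd$. The constants have not been optimized. The exact coefficient of $d/g$ in the exponent, its dependence on $q$, and the precise power of $d$ for $d/\ln d\lesssim g\ll d$ are not determined by our bounds.

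\end{document}
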